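# On the Capacity of List Decoding from Both Insertions and Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the largest rate of $q$-ary codes that are list-decodable from a $\gamma$-fraction of insertions together with a $\delta$-fraction of deletions. We prove that codes drawn from a Markov chain achieve a closed-form rate $R_q(\gamma,\delta)$ with constant list size. This rate is positive exactly when $\sqrt{\gamma}+\sqrt{q\delta}<\sqrt{q-1}$, and for $\gamma>0$ it strictly improves the known bound for uniformly random codes wherever that bound is positive. We also prove converse bounds. The capacity equals $R_q(\gamma,\delta)$ when $\gamma\delta=0$, and exceeds it by $o(1/\log q)$ as $q\to\infty$ and by $o(\gamma+\delta)$ as $\gamma+\delta\to0$. In particular, we determine how the capacity approaches its large-alphabet limit $1-\delta$. The same method improves Levenshtein's Gilbert–Varshamov-type rate for unique decoding over every alphabet, wherever that rate is positive and $\delta>0$.

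## 1 Introduction

This paper concerns the trade-off between rate and radius in list decoding when insertions and deletions occur together. In the Hamming metric, the trade-off follows from the volume of a ball. In the Levenshtein metric, the volume depends on the center, and uniformly random codes are in general not optimal.

Hayashi and Yasunaga [11] proved a Johnson-type bound for insertions and deletions. With the codes of Bukh, Guruswami, and Håstad [3], it gives binary codes of positive rate that are list-decodable from a $0.707$-fraction of insertions. Guruswami, Haeupler, and Shahrasbi [8] then determined all pairs $(\gamma,\delta)$ for which a positive rate is possible. Haeupler, Shahrasbi, and Sudan [10] showed that the best rate tends to $1-\delta$ as the alphabet grows.

For a fixed alphabet, the best rate, which we call the *capacity*, is less well understood. Con, Doron, and Ribeiro [5] recently determined the binary capacity for insertions alone by using Markov codebooks. They also found the binary capacity for deletions alone up to $o(\delta)$. When both kinds of errors occur, the general bounds are those of Haeupler and Shahrasbi [9]; see also [14]. Their inner and outer bounds already disagree in the $1/\log q$ term, and they are far apart for small alphabets.

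We give a new inner bound for all $q$, $\gamma$, and $\delta$, namely

$$
R_q(\gamma,\delta)\triangleq\sup_{0<u\le v<1}\left\{\delta\log_q\frac uv+\gamma\log_q\frac{1-v}{1-u}+\log_q\frac{1+(q-1)v}{1+(q-1)u}\right\}.\tag{1}
$$

The optimal $u$ and $v$ are the roots of a quadratic equation. Our main result is that the capacity satisfies

$$
R_q(\gamma,\delta)\le \mathrm{Cap}_q(\gamma,\delta)\le R_q(\gamma,\delta)+\frac{12(1-\delta)}{\ln q}\,\eta^{1/8},\qquad \eta\triangleq\frac{\gamma\delta}{q(1-\delta)^2},
$$

where the upper bound holds for $\eta\le1$. This range contains the whole region in which $R_q$ is positive. The error term vanishes when $\gamma\delta=0$ and is $o(1/\log q)$ for fixed $\gamma$ and $\delta$. For every fixed $q$, we further show that the gap is $o(\gamma+\delta)$ at low noise. Finally, $R_q(\delta,\delta)$ is an achievable rate for unique decoding.

The main difficulty is that two words may have exponentially many common subsequences, so a union bound over them is wasteful. We give each word a weight depending on its length and its number of runs. The total weight of the distinct subsequences of a word then depends only on the length of that word. We use this identity twice: once to collect the weight lying below a long common subsequence, and once to make our estimate independent of the received word. It also shows that every codeword has many subsequences of a suitable type, which is the basis of the converse.

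Markov codebooks were used earlier by Diggavi and Grossglauser [6] for random deletions and by Kash et al. [12] for adversarial deletions. For $q=2$, the cancellation behind our identity appears in the insertion-only analysis of [5]. The identity can also be viewed as a Möbius inversion in the subword order, which was studied by Björner [1].

We do not determine the capacity exactly for fixed $q$ and $\gamma\delta>0$. In fact, $R_q$ cannot equal the capacity everywhere, because the codes of [8] have small positive rate at some points where $R_q=0$. Our codes are random, and we do not give efficient decoders.

Section 2 fixes the notation. The inner bound is proved in Section 3, and is evaluated and compared with earlier bounds in Section 4. Section 5 contains the converse bounds, and Section 6 treats unique decoding.

## 2 Preliminaries

Let $\Sigma$ be an alphabet of size $q\ge2$, and put $a\triangleq q-1$. We write $z\preceq x$ if $z$ is a subsequence of $x$. Sums over $z\preceq x$ range over *distinct* words, including the empty word. We denote by $r(z)$ the number of runs of $z$, with $r(z)=0$ for the empty word. The length of a longest common subsequence of $x$ and $y$ is $\mathrm{LCS}(x,y)$. We use

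$$h(p)=-p\ln p-(1-p)\ln(1-p),\qquad H_q(p)=\frac{h(p)+p\ln a}{\ln q}.$$

A code $C\subseteq\Sigma^n$ is *$(s,t,\ell)$-list decodable* if every word can be obtained from at most $\ell$ codewords by at most $s$ insertions and at most $t$ deletions. Throughout,

$$k\triangleq n-t,\qquad m\triangleq k+s .$$

The condition is equivalent to

$$|\{x\in C:\mathrm{LCS}(x,y)\ge k\}|\le\ell\qquad\text{for every }y\in\Sigma^m .$$

Indeed, a shorter received word can be padded. A received word of length $m+j$ shares at least $k+j$ symbols with each codeword in its list, so $j$ of its symbols can be removed.

Fix $\gamma\ge0$ and $\delta\in[0,1)$, which are called $\tau_{\mathsf I}$ and $\tau_{\mathsf D}$ in [11]. Put $\mu\triangleq1+\gamma-\delta$. In asymptotic statements, $s=\lfloor\gamma n\rfloor$ and $t=\lfloor\delta n\rfloor$. The capacity $\mathrm{Cap}_q(\gamma,\delta)$ is the supremum of the rates of families of $(s,t,e^{o(n)})$-list decodable codes. Our inner bound has constant list size, so all results also hold if the list size is required to be constant or polynomial. Terms $o(n)$ may depend on fixed parameters, but not on the words under consideration.

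For $\rho\in(0,1)$, define

$$\psi(\rho)\triangleq\delta\ln\rho-\gamma\ln(1-\rho)-\ln(1+a\rho).$$

Then (1) says that $R_q(\gamma,\delta)\ln q=\sup_{u\le v}\{\psi(u)-\psi(v)\}$.

## 3 Lower Bound on Capacity

For $\rho\in(0,1)$, define the weight of a word $z$ by

$$w_\rho(z)\triangleq\rho^{r(z)}(1-\rho)^{-|z|}.$$

**Lemma 1.** *For every word $x$,*
$$\sum_{z\preceq x}w_\rho(z)=(1-\rho)^{-|x|}.$$

*Proof.* Denote the sum by $F(x)$. It equals $1$ for the empty word. For $c\in\Sigma$, let $F_c$ be the contribution to $F(x)$ of the words ending in $c$.

The subsequences of $xc$ that do not end in $c$ are the subsequences of $x$ that do not end in $c$. The remaining ones are the words $zc$ with $z\preceq x$. Appending $c$ multiplies the weight by $1/(1-\rho)$ if $z$ ends in $c$, and by $\rho/(1-\rho)$ otherwise. Hence

$$F(xc)=\bigl(F(x)-F_c\bigr)+\frac{F_c+\rho\,(F(x)-F_c)}{1-\rho}=\frac{F(x)}{1-\rho}.$$

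The claim follows by induction. ∎

Next, we choose a Markov chain that is compatible with these weights. For $0<u<v<1$, put

$$\theta\triangleq\frac uv,\qquad\tau\triangleq\frac{\theta+au}{1+au}=\theta\,\frac{1+av}{1+au},\qquad b\triangleq\frac{v-u}{(1+av)(1-u)} .$$

Then $0<\theta\le\tau<1$. Also $0<b<1/q$, since $1-qb=\frac{(1-v)(1+au)}{(1+av)(1-u)}$.

The *$(u,v)$-chain* $X_0,X_1,\dots$ starts from a fixed symbol $X_0$. At each step it moves to each of the other $a$ symbols with probability $b$, and repeats its symbol with probability $1-ab$. For a word $z$, let $T(z)$ be the least $j\ge 0$ such that $z\preceq X_1\cdots X_j$.

**Lemma 2.** *If $z$ is empty or $z_1\ne X_0$, then $\mathbb E\,\tau^{T(z)}=\theta^{|z|}v^{r(z)}$. Otherwise, $\mathbb E\,\tau^{T(z)}=\theta^{|z|}v^{r(z)-1}$.*

*Proof.* Substituting the definitions gives

$$\tau b=\frac{u(1-\theta)}{(1+au)(1-u)},\qquad 1-\tau(1-b)=\frac{1-\theta}{(1+au)(1-u)}.\tag{2}$$

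Suppose that we wait for the next occurrence of a symbol $c$. If the current symbol differs from $c$, the waiting time is geometric with parameter $b$. Its generating function at $\tau$ is

$$\frac{\tau b}{1-\tau(1-b)}=u=\theta v .$$

If the current symbol is $c$, the generating function is

$$\tau(1-ab)+\tau ab\,u=\tau-a\tau b(1-u)=\theta .\tag{3}$$

By the strong Markov property, $\mathbb E\,\tau^{T(z)}$ is the product of these factors over the symbols of $z$. ∎

The next lemma is the key estimate. Its right-hand side does not depend on the received word.

**Lemma 3.** *Let $X=X_1\cdots X_n$ be generated by the $(u,v)$-chain. For all integers $s\ge0$ and $0\le t\le n$, and every $y\in\Sigma^m$,*

$$\Pr[\mathrm{LCS}(X,y)\ge k]\le\frac1v\left(\frac vu\right)^{t}\left(\frac{1-u}{1-v}\right)^{s}\left(\frac{1+au}{1+av}\right)^{n}.$$

*Proof.* Let $\rho\triangleq(1-\theta)/(1-u)\in(0,1)$. Then

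$$1-\rho v=\frac{1-v}{1-u},\qquad 1-\rho=\theta(1-\rho v).$$

Consequently, for every word $z$,

$$w_\rho(z)\,\theta^{|z|}v^{r(z)}=w_{\rho v}(z).\tag{4}$$

Suppose that $X$ and $y$ have a common subsequence $z^*$ of length $k$. Then all subsequences of $z^*$ are common to $X$ and $y$. Applying Lemma 1 to $z^*$, we obtain

$$(1-\rho)^{-k}\,\mathbf 1[\mathrm{LCS}(X,y)\ge k]\le\sum_{z\preceq y}w_\rho(z)\,\mathbf 1[z\preceq X].$$

By Markov's inequality and Lemma 2,

$$\Pr[z\preceq X]=\Pr[T(z)\le n]\le\tau^{-n}\theta^{|z|}v^{r(z)-1}.$$

Taking expectations, using (4), and applying Lemma 1 to $y$, we get

$$
\begin{aligned}
\Pr[\mathrm{LCS}(X,y)\ge k]&\le v^{-1}\tau^{-n}(1-\rho)^k\sum_{z\preceq y}w_{\rho v}(z)\\
&=v^{-1}\tau^{-n}(1-\rho)^k(1-\rho v)^{-m}\\
&=v^{-1}\tau^{-n}\theta^k(1-\rho v)^{-s}.
\end{aligned}
$$

Since $\tau^{-n}\theta^k=\theta^{-t}\bigl((1+au)/(1+av)\bigr)^n$, this is the stated bound. ∎

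We now obtain the inner bound by random coding.

**Theorem 1.** *Let $q\ge2$, $\gamma\ge0$, $\delta\in[0,1)$, and $0<\varepsilon<R_q(\gamma,\delta)$. For all sufficiently large $n$, there is a code $C\subseteq\Sigma^n$ of rate at least $R_q(\gamma,\delta)-\varepsilon$ that is $(\lfloor\gamma n\rfloor,\lfloor\delta n\rfloor,\ell)$-list decodable for $\ell=\lceil3(1+\gamma)/\varepsilon\rceil$. In particular, $\mathrm{Cap}_q(\gamma,\delta)\ge R_q(\gamma,\delta)$.*

*Proof.* Write $R=R_q(\gamma,\delta)$. Choose $u<v$ for which the expression in (1) is at least $R-\varepsilon/2$. By Lemma 3, every $y\in\Sigma^m$ satisfies

$$\Pr[\mathrm{LCS}(X,y)\ge k]\le P\triangleq v^{-1}q^{-(R-\varepsilon/2)n}.$$

Draw $M=\lceil\ell q^{(R-\varepsilon)n}\rceil$ independent words from the $(u,v)$-chain. For large $n$, we have $MP\le q^{-\varepsilon n/3}$. The probability that some $y$ has $\ell+1$ of the samples in its list is therefore at most

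$$q^m(MP)^{\ell+1}\le q^{(1+\gamma)n-(\ell+1)\varepsilon n/3}<1 .$$

Fix an outcome in which this does not happen. Every word belongs to the list of some $y$, so no word was drawn more than $\ell$ times. The distinct samples form the required code. ∎

## 4 Discussion on the Bound

We first put $R_q$ in closed form.

**Lemma 4.** *The rate $R_q(\gamma,\delta)$ is positive if and only if*

$$\sqrt\gamma+\sqrt{q\delta}<\sqrt{q-1}.\tag{5}$$

*If (5) holds and $\gamma\delta>0$, the supremum in (1) is attained at the two roots $u<v$ of*

$$a\mu\rho^2-\bigl(a(1-\delta)+\delta-\gamma\bigr)\rho+\delta=0.\tag{6}$$

*If (5) holds and $\gamma\delta=0$, then*

$$R_q(\gamma,0)=(1+\gamma)\left(1-H_q\!\left(\frac\gamma{1+\gamma}\right)\right),\qquad R_q(0,\delta)=1-H_q(\delta).$$

*Proof.* With $\lambda=\rho/(1-\rho)\in(0,\infty)$, we have

$$(1+a\rho)\,\psi'(\rho)=\frac\delta\lambda+q\gamma\lambda+\gamma+q\delta-a .$$

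The right-hand side is convex in $\lambda$, and its infimum is $(\sqrt\gamma+\sqrt{q\delta})^2-a$. Thus $\psi$ is nondecreasing if (5) fails. If (5) holds, $\psi$ decreases on exactly one interval, and $R_q\ln q$ is its total decrease there.

For $\gamma\delta>0$, the endpoints of the interval are the zeros of $\psi'$. Clearing denominators gives (6). For $\delta=0$, the interval is $(0,(a-\gamma)/(a(1+\gamma)))$. For $\gamma=0$, it is $(\delta/(a(1-\delta)),1)$. Substitution gives the last two formulas. ∎

On the diagonal $\gamma=\delta$, condition (5) becomes $1-\delta>2/(1+\sqrt q)$. This number is the limiting normalized length of a longest common subsequence in the Bernoulli matching model, in which matches between positions are independent [2]. Lemma 3 thus shows that a Markov word attains the threshold of the independent model, or a better one, against every fixed word.

### 4.1 Comparison with earlier bounds

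A received word has at most $\binom ms$ subsequences of length $k$. Each of these has exactly $\sum_{i\le t}\binom ni a^i$ supersequences of length $n$ [4]. For $\delta\le1-1/q$, the union bound for uniformly random codes therefore gives the rate

$$U_q(\gamma,\delta)\triangleq1-H_q(\delta)-\frac{\mu\,h(\gamma/\mu)}{\ln q}.$$

This is the inner bound of [9].

**Lemma 5.** *If $\gamma,\delta>0$ and $q(1-\delta)^2\ge\mu$, then*

$$R_q(\gamma,\delta)\ge U_q(\gamma,\delta)+\gamma\log_q\frac qa+D,$$

*where*

$$D\triangleq-\delta\log_q\!\left(1-\frac{\gamma}{a(1-\delta)}\right)-\gamma\log_q\!\left(1-\frac{\delta}{a(1-\delta)}\right)>0 .$$

*The condition $q(1-\delta)^2\ge\mu$ holds whenever $\delta\le1-1/q$ and $U_q(\gamma,\delta)>0$.*

*Proof.* Take

$$u=\frac{\delta}{a(1-\delta)},\qquad v=\frac{a(1-\delta)-\gamma}{a\mu}.$$

The inequality $u\le v$ is equivalent to $q(1-\delta)^2\ge\mu$. We have $1+au=1/(1-\delta)$, $1-v=q\gamma/(a\mu)$, and $1+av=q(1-\delta)/\mu$. The expression in (1) then equals

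$$\delta\log_q\frac{\delta\mu}{a(1-\delta)^2}+\gamma\log_q\frac{q\gamma}{a\mu}+\log_q\frac{q(1-\delta)^2}{\mu}+D=U_q(\gamma,\delta)+\gamma\log_q\frac qa+D .\tag{7}$$

For the last statement, note that $U_q$ is decreasing in $\gamma$ and that $U_q(0,1-1/q)=0$. If $0<\delta<1-1/q$, consider the value $\gamma>0$ for which $\mu=q(1-\delta)^2$. There $u=v$, so (7) is zero and $U_q<0$. Hence $U_q>0$ requires a smaller $\gamma$. ∎

Table 1 gives some values. Its fifth column is used in Section 6.

**Table 1.** Achievable rates. A dash means that the bound is not positive.

| $q$ | $\gamma$ | $\delta$ | $U_q(\gamma,\delta)$ | $1+\delta-2H_q(\delta)$, for $\gamma=\delta$ | $R_q(\gamma,\delta)$ |
|---|---|---|---|---|---|
| 2 | 0.05 | 0.05 | 0.427 | 0.477 | 0.485 |
| 2 | 0.10 | 0.10 | 0.062 | 0.162 | 0.199 |
| 2 | 0.15 | 0.15 | – | – | 0.031 |
| 2 | 0.30 | 0.05 | – | | 0.078 |
| 4 | 0.20 | 0.20 | 0.120 | 0.161 | 0.188 |
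| 4 | 0.30 | 0.30 | – | – | 0.022 |
| 4 | 0.50 | 0.10 | 0.028 | | 0.163 |

The outer bound of [9] first deletes the least frequent symbols and then inserts. For $\delta$ a multiple of $1/q$ and large $q$, it equals

$$1-\delta-\frac{-(1-\delta)\ln(1-\delta)+\mu\,h(\gamma/\mu)+o(1)}{\ln q}.$$

This exceeds $U_q$ by about $\delta\ln(1/\delta)/\ln q$. We remove this gap in the next section.

## 5 Upper Bounds on Capacity

All our converse bounds use the following averaging argument. Let $\mathcal Q$ be a set of $e^{o(n)}$ distributions on $\Sigma^m$. Suppose that for every $x\in C$ some $Q\in\mathcal Q$ satisfies

$$Q\{y:\mathrm{LCS}(x,y)\ge k\}\ge q^{-R'n-o(n)}.\tag{8}$$

Then one distribution serves an $e^{-o(n)}$ fraction of the codewords. Under it, the expected list size is at least $|C|\,q^{-R'n-o(n)}$. Hence the list size is exponential when the rate exceeds $R'$ by a constant. Distributions on shorter words are also allowed, since words can be padded.

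In this section the Markov chain generates the received word, so the roles of insertions and deletions are exchanged. Define

$$\varphi(\rho)\triangleq\gamma\ln\rho-\delta\ln(1-\rho)-\mu\ln(1+a\rho).$$

The map $\rho\mapsto\rho^*=(1-\rho)/(1+a\rho)$ is a decreasing bijection of $(0,1)$. It satisfies $1-\rho^*=q\rho/(1+a\rho)$ and $1+a\rho^*=q/(1+a\rho)$. It follows that $\psi(\rho^*)+\varphi(\rho)$ is constant. Therefore

$$\varphi(u)-\varphi(v)=\psi(v^*)-\psi(u^*)\le R_q(\gamma,\delta)\ln q\qquad(0<u\le v<1).\tag{9}$$

### 5.1 A bound for all alphabets

We begin with the deletions. The following lemma holds for every word, whatever its structure.

**Lemma 6.** *For every $x\in\Sigma^n$ and $0\le t<n$, there are an integer $r\in[1,k]$ and a set $\mathcal Z$ of subsequences of $x$ such that*

$$|\mathcal Z|\ge\binom{t+r}{t}e^{-o(n)}$$

*and all words of $\mathcal Z$ have length $k$, exactly $r$ runs, and the same first symbol.*

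*Proof.* Let $B=\lceil\sqrt n\,\rceil$ and $\Delta=2B^{3/2}$. If $t\le2\Delta$, then $\binom{t+r}t\le n^t=e^{o(n)}$, and a single subsequence suffices. Assume that $t>2\Delta$.

Cut $x$ into $B$ blocks of length at most $B$. From each block $x'$, independently choose a subsequence $z$ with probability $\rho^{r(z)}(1-\rho)^{|x'|-|z|}$. This is a probability distribution by Lemma 1.

Let $t'$ be the total number of deleted symbols. Its mean is continuous in $\rho$, tends to $n$ as $\rho\to0$, and tends to $0$ as $\rho\to1$. Choose $\rho$ so that the mean is $t-\Delta$. The variance is at most $B^3$, so $t-2\Delta\le t'\le t$ with probability at least $3/4$.

Fix the lengths of the $B$ chosen words, and the sum $r'$ of their numbers of runs, at the most likely values for which $t'$ lies in this range. There are $e^{o(n)}$ possibilities, so the resulting event has probability $e^{-o(n)}$. Each outcome in it has probability

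$$\rho^{r'}(1-\rho)^{t'}\le\binom{t'+r'}{t'}^{-1}.$$

Thus the event contains at least $\binom{t'+r'}{t'}e^{-o(n)}$ outcomes. Since the lengths are fixed, their concatenations are distinct subsequences of $x$.

Truncate these words to length $k$. This map is at most $q^{2\Delta}$-to-one. Keep the largest class with a common first symbol and a common number $r\le r'$ of runs. The claim follows from

$$\binom{t'+r'}{t'}\ge\binom{t'+r}{t'}\ge n^{-2\Delta}\binom{t+r}{t}.\qquad∎$$

Next, we insert symbols. Fix $x$, $r$, and $\mathcal Z$ as in Lemma 6. Start the $(u,v)$-chain from a symbol different from the common first symbol of $\mathcal Z$. Let $Q(w)$ be the probability that $X_1X_2\cdots$ begins with the word $w$.

For $z\in\mathcal Z$, define a random word $W$ by

$$\Pr\nolimits_z[W=w]\triangleq\frac{Q(w)\,\tau^{|w|}}{\theta^kv^r},\tag{10}$$

where $w$ ranges over the words that contain $z$ as a subsequence and have no proper prefix that does. By Lemma 2, this is a probability distribution.

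The greedy embedding of $z$ divides $W$ into $k$ independent pieces, each ending with the next symbol of $z$. We call the last position of a piece *kept*. Any other position is a *repeat* if its symbol equals the preceding symbol of the chain, and *fresh* otherwise.

The word $W$ can be generated from left to right. Let $c$ be the next symbol of $z$, and let $c'$ be the current symbol. The generating functions in the proof of Lemma 2 give the following rules.

- If $c'\ne c$, the next position is a repeat with probability $\tau(1-ab)$. It is fresh and carries any given symbol outside $\{c,c'\}$ with probability $\tau b$.
- If $c'=c$, the next position is fresh and carries any given symbol other than $c$ with probability $\tau bu/\theta$.
- With the remaining probability, the next position is kept.

We record two consequences.

**(P1)** Given the past, the next position is a repeat with probability at most $\theta$. This follows from (3).

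**(P2)** Given the past, and given that the next position is fresh, it carries any specified symbol with probability at most $p\triangleq1/\max\{1,q-2\}\le3/q$.

By (2), a piece with $c'\ne c$ has geometric length with mean

$$L\triangleq\frac{(1+au)(1-u)}{1-\theta}\ge1+au .$$

A piece with $c'=c$ has mean length $1+a\tau bvL=1+auv$. Hence

$$\mathbb E_z|W|=k+r(L-1)+(k-r)\,auv .\tag{11}$$

Let $N(w)$ be the number of words of $\mathcal Z$ that are subsequences of $w$. We must show that $N(W)$ is not too large.

**Lemma 7.** *Let $\omega\triangleq sn/(qk^2)$, and suppose that $\theta\le2sn/(qr^2)$. Then, for every $z\in\mathcal Z$,*

$$\mathbb E_z\bigl[N(W)\,\mathbf 1[|W|\le m]\bigr]\le\exp\left(8k\max\{\omega^{1/6},\omega^{1/2}\}\right).$$

*Proof.* If $|W|\le m$, there are at most $s$ fresh positions. Number the fresh positions and the kept positions separately, from left to right. Embed each $z'\in\mathcal Z$ with $z'\preceq W$ greedily in $W$.

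If this embedding uses a repeat, it also uses the preceding position. The first symbol of $z'$ is not embedded at a repeat, because it differs from $X_0$. In particular, every run of $z'$ starts at a kept or a fresh position.

We bound the expectation, which we denote by $E$, in two ways. Put $\kappa\triangleq r/k\le 1$. Then $snp\le3\omega k^2$ and $\theta\le2\omega/\kappa^2$.

*First bound.* Describe $z'$ by the following data:

1. its run lengths;
2. the indices of the $j$ fresh positions and the $r-j$ kept positions at which its runs start;
3. the $j$ positions of $x$ to which the greedy embedding of $z'$ in $x$ sends those fresh symbols.

Given $W$, the data determine $z'$. They also prescribe the symbols at $j$ specified fresh positions. By (P2), these prescriptions hold with probability at most $p^j$. Thus

$$E\le\binom kr\sum_{j\le r}\binom k{r-j}\binom sj\binom njp^j\le\left(\frac e\kappa\right)^{2\kappa k}\sum_j\frac{(snp)^j}{(j!)^2}.$$

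Since $\kappa\ln(e/\kappa)\le2\sqrt\kappa$, we obtain

$$\ln E\le k\left(4\sqrt\kappa+2\sqrt{3\omega}\right).\tag{12}$$

*Second bound.* Suppose that the embedding of $z'$ uses $j$ fresh positions and $i$ repeats. It then omits $i+j$ kept positions. Describe $z'$ by the following data:

1. the indices of the fresh positions used and of the kept positions omitted;
2. the $i$ indices in $z'$ of the symbols embedded at repeats;
3. the $j$ positions of $x$ that correspond to the fresh symbols used.

While $W$ is generated from left to right, these data determine which positions are used. They require $i$ steps, each identified from the past, to be repeats. They also prescribe the symbols at $j$ fresh steps. By (P1) and (P2), all requirements hold with probability at most $\theta^ip^j$. Thus

$$E\le\sum_{i,j}\binom sj\binom k{i+j}\binom ki\binom nj\theta^ip^j\le\sum_j\frac{(snkp)^j}{(j!)^3}\sum_i\frac{(k^2\theta)^i}{(i!)^2}.$$

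This gives

$$\ln E\le k\left(3(3\omega)^{1/3}+\frac{2\sqrt{2\omega}}{\kappa}\right).\tag{13}$$

If $\kappa\le\omega^{1/3}$, the lemma follows from (12). Otherwise $\omega<1$, and it follows from (13). ∎

We can now prove the general converse.

**Theorem 2.** *Let $q\ge2$, $\gamma\ge0$, and $\delta\in[0,1)$. If $\eta=\gamma\delta/(q(1-\delta)^2)\le1$, then*

$$\mathrm{Cap}_q(\gamma,\delta)\le R_q(\gamma,\delta)+\frac{12(1-\delta)}{\ln q}\,\eta^{1/8}.$$

*Proof.* Write $R=R_q(\gamma,\delta)$.

If $\delta=0$, we use the argument of [10]. Every word of length $n$ has $\sum_{i\le s}\binom mia^i$ supersequences of length $m$. By Lemma 4, the uniform distribution satisfies (8) with $R'=R$.

Assume from now on that $\delta>0$. Given $x$, take $r$ and $\mathcal Z$ from Lemma 6, and put $v\triangleq r/(r+t)$. The standard estimate for binomial coefficients gives

$$|\mathcal Z|\ge v^{-r}(1-v)^{-t}e^{-o(n)}.\tag{14}$$

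Suppose first that $\gamma=0$. The number of words of length $k$ with $r$ runs is at most $2\binom kra^r\le2(1+av)^kv^{-r}$. The uniform distribution on these words gives $\mathcal Z$ probability at least

$$(1-v)^{-t}(1+av)^{-k}e^{-o(n)}=e^{n\varphi(v)-o(n)}.$$

Here $\varphi(u)\to0$ as $u\to0$. So (9) gives (8) with $R'=R$.

Now let $\gamma,\delta>0$, and fix $\xi\in(0,1/2)$. If $r\le\xi n$, use the uniform distribution on the words of length $k$ with at most $\xi n$ runs. It satisfies (8) with $R'=\xi+h(\xi)/\ln q$. We may therefore assume that $r>\xi n$.

*Choice of the chain.* Put $u=\theta v$. The mean (11) is continuous in $\theta$, tends to $k$ as $\theta\to0$, and tends to infinity as $\theta\to1$. Choose $\theta$ so that it equals $m-n^{2/3}$. This choice depends on $x$ only through $r$.

By (11), we have $r\,au\le r(L-1)\le s$. Hence

$$L\le1+\frac\gamma\xi,\qquad\theta\le\frac{s}{arv}\le\frac{2sn}{qr^2}.$$

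In particular, Lemma 7 applies. Also, $s-n^{2/3}\le k(L-1+a\theta)$ and $L\le(1+a\theta)/(1-\theta)$. Thus $\theta$, and hence $\tau$, is bounded away from zero.

The pieces of $W$ are independent and have bounded variance. By Chebyshev's inequality,

$$m-2n^{2/3}\le|W|\le m\tag{15}$$

with probability $1-o(1)$, uniformly in $z\in\mathcal Z$.

*Removing multiple counting.* Let $K$ be the minimum of $\binom nt$ and the bound in Lemma 7. Since $N(W)\le|\mathcal Z|\le\binom nt$, we have $\mathbb E_z[N(W)\mathbf 1[|W|\le m]]\le K$.

Choose $z$ uniformly from $\mathcal Z$ and then $W$ according to (10). With probability at least $1/2$, both (15) and $N(W)\le4K$ hold. Hence there is an $m'$ in the range (15) such that

$$\Pr\bigl[|W|=m',\ N(W)\le4K\bigr]\ge\frac1{2(m+1)}.$$

Let $\mathcal Y$ be the set of words $w\in\Sigma^{m'}$ with $1\le N(w)\le4K$. Every $w\in\mathcal Y$ satisfies $\mathrm{LCS}(x,w)\ge k$. Each such $w$ can arise in (10) from at most $4K$ words $z$. Therefore

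$$\frac1{2(m+1)}\le\frac{4K\,\tau^{m'}}{|\mathcal Z|\,\theta^kv^r}\,Q(\mathcal Y).$$

Using (14), (15), and the definition of $\tau$, we obtain

$$
\begin{aligned}
K\cdot Q(\mathcal Y)&\ge(1-v)^{-t}\theta^k\tau^{-m}e^{-o(n)}\\
&=(1-v)^{-t}\left(\frac vu\right)^s\left(\frac{1+au}{1+av}\right)^me^{-o(n)}\\
&\ge e^{n(\varphi(v)-\varphi(u))-o(n)}\ \ge\ q^{-Rn-o(n)},
\end{aligned}
$$

where the last step is (9). The distribution used here is determined by $r$, $m'$, and the starting symbol. So only polynomially many distributions occur.

*The size of $K$.* As $n\to\infty$, we have $\omega\to\omega_0\triangleq\eta/\delta$. We claim that $\ln K\le12k\eta^{1/8}+o(n)$.

If $\delta\ge1/2$, then $\omega_0\le2\eta\le2$, and Lemma 7 gives the claim.

If $\delta<1/2$, then $\ln\binom nt\le n\delta\ln(e/\delta)\le4k\sqrt\delta$. When $\omega_0\ge1$, we have $\delta\le\eta$, and this bound suffices. When $\omega_0<1$, we combine the two bounds:

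$$\min\{8\omega_0^{1/6},\,4\delta^{1/2}\}\le8\,(\omega_0^{1/6})^{3/4}(\delta^{1/2})^{1/4}=8\eta^{1/8}.$$

Thus (8) holds for every $x$, with $R'$ equal to the larger of $\xi+h(\xi)/\ln q$ and the bound in the theorem. Letting $\xi\to0$ completes the proof. ∎

Condition (5) is equivalent to $\gamma+\delta+2\sqrt{q\gamma\delta}<a(1-\delta)$, which implies $\eta<1/4$. Hence Theorem 2 applies wherever $R_q$ is positive. When $\gamma\delta=0$, Theorems 1 and 2 coincide and give the formulas of Lemma 4. For large alphabets they give the following.

**Corollary 1.** *For fixed $\gamma>0$ and $\delta\in(0,1)$, as $q\to\infty$,*

$$\mathrm{Cap}_q(\gamma,\delta)=1-\delta-\frac{h(\delta)+(1+\gamma-\delta)\,h\!\left(\frac{\gamma}{1+\gamma-\delta}\right)+o(1)}{\ln q}.$$

*Proof.* The roots of (6) satisfy $au\to\delta/(1-\delta)$ and $v\to(1-\delta)/\mu$. Substituting them in (1) gives the stated expansion for $R_q$. Since $\eta\to0$, Theorems 1 and 2 give it for the capacity. ∎

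### 5.2 Low-noise case

For fixed $q$ and small noise, a direct count gives a smaller error term than Theorem 2. As in the deletion-only argument of [5], we use the fact that most words of a high-rate code are typical. We adopt the convention $0\log(1/0)=0$.

**Theorem 3.** *For fixed $q\ge2$, as $\gamma+\delta\to0$, both $R_q(\gamma,\delta)$ and $\mathrm{Cap}_q(\gamma,\delta)$ are equal to*

$$1-\delta\log_q\frac{e(q-1)}{\delta}-\gamma\log_q\frac{e(q-1)}{q\gamma}+o(\gamma+\delta).$$

*Proof.* By Lemmas 4 and 5, $R_q\ge U_q+\gamma\log_q(q/a)$ for small $\gamma+\delta$. Expanding the entropies shows that $R_q$ is at least the displayed value. By Theorem 1, it remains to bound the capacity from above.

Fix $\xi\in(0,1/4)$ and an integer $d$ with $q^{-d}\le\xi/4$. Call a position $i\le n-d-1$ of $x$ *good* if $x_{i+j+2}\ne x_{i+j}$ for some $0\le j<d$. Call $x$ *typical* if it has at least $(1-\xi)n$ good positions, and at least $(1-\xi)an/q$ of them satisfy $x_i\ne x_{i+1}$.

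In a uniformly random word, a position fails to be good with probability $q^{-d}$. By the bounded differences inequality, at most $q^{(1-c)n}$ words are not typical for large $n$, where $c>0$ depends only on $q$ and $\xi$. For small $\gamma+\delta$, we may restrict attention to codes of rate greater than $1-c/2$. At least half of their codewords are typical.

Let $x$ be typical. Choose $s+t$ good positions at pairwise distance at least $d+2$. At $t$ of them, each satisfying $x_i\ne x_{i+1}$, delete $x_i$. At the other $s$, insert a symbol different from $x_i$ immediately before $x_i$.

Different choices give different words. To see this, consider the first position $i$ at which two choices differ.

- With no edit at $i$, the output continues with $x_i$. After either kind of edit, it continues with a different symbol.
- Two different insertions are distinguished by the inserted symbol.
- A deletion continues with $x_{i+1}x_{i+2}\cdots x_{i+d+1}$, and an insertion of $c'$ continues with $c'x_i\cdots x_{i+d-1}$. These differ because $i$ is good.

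Each chosen position excludes at most $2d+3$ positions. If $(2d+3)(\gamma+\delta)\le\xi/2$, the number of outputs is therefore at least

$$\frac{\bigl((1-2\xi)an/q\bigr)^t}{t!}\cdot\frac{\bigl((1-2\xi)an\bigr)^s}{s!}.$$

Divide by $q^m=q^{n+s-t}$ and apply Stirling's formula. The uniform distribution satisfies (8), for every typical $x$, with

$$R'=1-\delta\log_q\frac{ea}{\delta}-\gamma\log_q\frac{ea}{q\gamma}-(\gamma+\delta)\log_q(1-2\xi).$$

Since $\xi$ was arbitrary, the theorem follows. ∎

## 6 Lower Bound on Code Size

Let $A_q(n,t)$ be the largest size of a code in $\Sigma^n$ with minimum Levenshtein distance greater than $2t$. Such a code uniquely corrects any $t$ insertions and deletions in total. Levenshtein [13] proved that

$$A_q(n,\lfloor\delta n\rfloor)\ge q^{(1+\delta-2H_q(\delta))n-o(n)}\qquad(\delta\le1-1/q).$$

Yasunaga [15] improved the finite-length bound, with the same asymptotic rate. Lemma 3 improves the rate itself.

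**Theorem 4.** *For all $0<u<v<1$ and $0\le t<n$,*

$$A_q(n,t)\ge\frac12\left\lfloor v\left(\frac{u(1-v)}{v(1-u)}\right)^{t}\left(\frac{1+av}{1+au}\right)^{n}\right\rfloor .$$

*Consequently, $A_q(n,\lfloor\delta n\rfloor)\ge q^{R_q(\delta,\delta)n-o(n)}$. The rate $R_q(\delta,\delta)$ is positive for all $\delta<(\sqrt q-1)/(\sqrt q+1)$. For $0<\delta\le1-1/\sqrt q$, it satisfies*

$$R_q(\delta,\delta)\ge1+\delta-2H_q(\delta)-2\delta\log_q\!\left(1-\frac{\delta}{(q-1)(1-\delta)}\right).$$

*Proof.* Let $P$ be the bound of Lemma 3 with $s=t$. Draw $M=\lfloor1/P\rfloor$ independent words from the $(u,v)$-chain. The expected number of pairs with a common subsequence of length $n-t$ is at most $M^2P/2\le M/2$. Removing one word from each such pair proves the first statement.

The remaining statements follow from (1), Lemma 4, and Lemma 5, because

$$U_q(\delta,\delta)+\delta\log_q\frac qa=1+\delta-2H_q(\delta).\qquad∎$$

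The function $1+\delta-2H_q(\delta)$ is convex. It is negative at $\delta=1-1/\sqrt q$, where (7) vanishes, and at $\delta=1-1/q$. Hence Theorem 4 is a strict improvement at every $\delta>0$ for which Levenshtein's rate is positive. It also extends the range of positive rate: from about $0.133$ to $3-2\sqrt2\approx0.172$ for $q=2$, and to $1/3$ for $q=4$.

Positive rates at larger $\delta$ were already known. They follow from estimates for longest common subsequences of random words [7, 12] and, with very small rates, from the construction of [3]. Theorem 4 does not improve on those thresholds. It provides an explicit rate throughout its range.
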